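\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Symmetry and symmetry breaking at isolated singularities of the $N$-Laplace equation with super-exponential nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
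\maketitle

\begin{abstract}
We consider nonnegative solutions of $-\Delta_Nu=f(u)$ in a punctured ball of $\RR^N$, $N\ge2$, with $f$ super-exponential and with no symmetry assumed. We prove a theorem of Caffarelli--Gidas--Spruck type. If $f$ grows at an order below or above the Trudinger--Moser order $e^{t^{N/(N-1)}}$, then every singular solution agrees with an exact radial solution up to $O(|x|^\alpha)$. For regular $f$ we also find the blow-up rate. The result follows from a symmetry criterion valid for all continuous, almost increasing $f$. At the Trudinger--Moser order the theorem is false: for an explicit $f$ we construct a planar solution which tends to infinity at the origin and is not asymptotically radial.
\end{abstract}

\noindent{\bf Keywords:} $N$-Laplace equation; isolated singularity; asymptotic symmetry; blow-up rate.

\noindent{\bf Mathematics Subject Classification:} Primary 35J92, 35B40; Secondary 35B06, 35A21.

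\section{Introduction}

Let $N\ge2$ and $N'=N/(N-1)$. We study the problem
$$
(P_R^*)\qquad\left\{\begin{array}{l}
-\Delta_Nu=f(u)\quad\mbox{in }\cD'(B_R\setminus\{0\}),\\
u\ge0,\quad u\in W^{1,N}_{\rm loc}(B_R\setminus\{0\})\cap L^\infty_{\rm loc}(B_R\setminus\{0\}),
\end{array}\right.
$$
where $B_R\subset\RR^N$ is a ball centered at $0$. Solutions are of class $C^1$ away from $0$. A solution is called {\it singular} if it is unbounded near $0$. The standing assumptions are:

\smallskip
\noindent{\it $(f_1)$ $f$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$;}

\noindent{\it $(f_2)$ there is $C_0$ such that $f(s)\le C_0f(t)$ whenever $1\le s\le t$;}

\noindent{\it $(f_3)$ $f$ is super-exponential: $\sup_{t\ge0}f(t)e^{-\beta t}=\infty$ for every $\beta>0$.}
\smallskip

The starting point is the following result; see {\sc Brezis--Lions} \cite{BL}, {\sc Bidaut-V\'eron} \cite{BV} and \cite[Chapter 7]{HKM}.

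\begin{theorem}\label{known}
A solution of $(P_R^*)$ extends to an $N$-superharmonic function in $B_R$. The functions $f(u)$, $|\nabla u|^{N-1}$ and $|\nabla\min\{u,k\}|^N$, $k>0$, belong to $L^1_{\rm loc}(B_R)$, and $-\Delta_Nu=f(u)+c_*\delta_0$ for some $c_*\ge0$.
\end{theorem}

For growth at most exponential, the singularity is governed by the Dirac mass; see \cite{DGP,Es,MZ} for results of this type. Under $(f_3)$ the Dirac mass vanishes, but singular solutions still exist. This raises three questions.

\smallskip
\noindent{\it (Q1) Is every singular solution close to a radial one near the origin?}

\noindent{\it (Q2) What is its blow-up rate?}

\noindent{\it (Q3) Is there a growth of $f$ at which symmetry breaks?}
\smallskip

For power nonlinearities and $N\ge3$, the semilinear form of $(Q1)$ is answered by {\sc Caffarelli--Gidas--Spruck} \cite{CGS}; see also \cite{KMPS}. For $\Delta_p$ with $1<p<N$ it was recently treated by {\sc Yang} \cite{Y} and {\sc Xu--Yang} \cite{XY}. For the Yamabe equation with a non-flat metric, counterexamples in high dimensions are due to {\sc Han--Jiang--Wang--Xiong--Zhang}; see \cite{HJ}.

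In the super-exponential case, {\sc Ghergu--Giacomoni--Prashanth} \cite{GGP} considered radial solutions of $(P_R^*)$. They proved that $|x|^Nf(u)\to0$, obtained the rate along a sequence, and left the precise behaviour open. For $N=2$, particular radial singular solutions with sharp expansions were constructed by {\sc Fujishima--Ioku--Ruf--Terraneo} \cite{FIRT} and {\sc Kikuchi--Kumagai} \cite{KK}. These works all concern radial solutions.

\begin{definition}\label{defAR}
A singular solution $u$ is asymptotically radial if there are $\alpha>0$ and a radial solution $U$ of $-\Delta_NU=f(U)$ in a punctured ball, with $U(0+)=\infty$, such that as $x\to0$
$$
u(x)=U\big(|x|(1+O(|x|^\alpha))\big)=U(|x|)+O(|x|^\alpha),\qquad
\nabla u(x)=U'(|x|)\Big(\frac x{|x|}+o(1)\Big).
$$
\end{definition}

Put $g=\log f$. Our answer to $(Q1)$ is Theorem \ref{main}: {\it every singular solution is asymptotically radial} under either of the following conditions.

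\smallskip
\noindent{\it $(g_-)$ $g$ is $C^1$ near $\infty$ and $\limsup_{t\to\infty}tg'/g<N'$.}

\noindent{\it $(g_+)$ $g$ is $C^2$ near $\infty$, $g'>0$ there, and $\frac1N<\liminf_{t\to\infty}\frac{gg''}{g'^2}\le\limsup_{t\to\infty}\frac{gg''}{g'^2}<\infty$.}
\smallskip

\noindent This covers $t^be^{t^p}$ for all $p>1$ with $p\ne N'$, as well as $e^{t\log t}$ and all iterated exponentials. It is deduced from Theorem \ref{crit}, which needs only $(f_1)$--$(f_3)$. That theorem says that $u$ is asymptotically radial whenever the origin keeps a fixed fraction of the mass $f(u)\,dx$ under blow-up.

For $(Q2)$, Theorem \ref{rate} shows that if $gg''/g'^2$ has a limit in $(0,1]$ other than $1/N$, then every singular solution satisfies
$$
\log f(u(x))\sim N\log(1/|x|)\quad\mbox{as }x\to0 .
$$

The answer to $(Q3)$ is affirmative. For $N=2$ and $f(t)=\exp(t^2-t(\log t)^{1/3})$, Theorem \ref{ex} gives a solution with $u(x)\to\infty$ as $x\to0$ and $u(x_k)/u(-x_k)\to\infty$ along a sequence $x_k\to0$. Thus the Trudinger--Moser order is a true exception. We do not decide which nonlinearities of that order produce such solutions. In particular, for $e^{t^{N'}}$ our symmetry result is conditional on the mass criterion. We give no counterexample for $N\ge3$.

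The proofs use neither moving planes nor any classification of entire solutions of a limiting nonlinear equation. We localize the argument of {\sc Lions} \cite{Li}, {\sc Kesavan--Pacella} \cite{KP} and {\sc Serra} \cite{Se}, which compares the isoperimetric inequality with the Pohozaev identity. Two further tools are needed. The first is an $\eps$-regularity result that excludes tall spikes of arbitrarily small mass (Section \ref{seps}). The second is a decay estimate in hodograph variables, where no derivative of $f$ appears (Section \ref{ssym}).

\section{Preliminary results}\label{sprel}

In Sections \ref{sprel}--\ref{srate}, $u$ is a fixed singular solution, and constants may depend on $u$ and $f$. By the strong minimum principle, $u$ is bounded away from zero near $0$. After a dilation and a change of $f$ below the infimum of $u$, we may assume that $R>4$, that $f>0$ is continuous on $\RR$, and that $(f_2)$ holds for all $s\le t$.

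In these sections, {\it volume and surface measures are divided by $|S^{N-1}|$}. Thus $-a\log|x|$ has flux $a^{N-1}$, and the isoperimetric inequality reads $P(E)^{N'}\ge N|E|$. We set $A(\xi)=|\xi|^{N-2}\xi$, $F(t)=\int_0^tf$, and
$$
\nu=f(u)1_{B_4}\,dx,\qquad m(x,\rho)=\nu(B_\rho(x)),\qquad a(x,\rho)=m(x,\rho)^{1/(N-1)} .
$$
We omit $x$ when $x=0$. We use freely the interior Lipschitz and $C^{1,\alpha}$ estimates \cite{DB,To}.

The estimate of {\sc Kilpel\"ainen--Mal\'y} \cite{KM2} states that a nonnegative $N$-superharmonic function $v$ in $B_{3r}(x)$, with Riesz measure $\mu$, satisfies
\begin{equation}\label{wolff}
cW(r)\le v(x)\le C\big(\inf_{B_r(x)}v+W(2r)\big),\qquad W(r)=\int_0^r\mu(B_\rho(x))^{\frac1{N-1}}\frac{d\rho}\rho .
\end{equation}
If $c_*>0$, this gives $u\ge c\log(1/|x|)$ near $0$. Then $\nu(B_r)\ge cr^Nf(c\log(1/r))$ is unbounded as $r\to0$, which is impossible. So $c_*=0$.

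Let $\vartheta_k$ equal $1$ on $[0,k]$, vanish on $[2k,\infty)$, and be affine in between. Since points have zero capacity, we may test the equation with $\varphi\vartheta_k(u)$ for bounded $\varphi\in W^{1,N}$ of compact support. Taking for $\varphi$ a cutoff and using $c_*=0$ gives $k^{-1}\int_{\{k<u<2k\}\cap B_4}|\nabla u|^N\to0$. Letting $k\to\infty$, we may therefore test the equation with any such $\varphi$ whose gradient vanishes where $u$ is large.

\begin{lemma}\label{comp}
Let $v$ be a rescaling of $u$, or any $C^1$ solution of $-\Delta_Nv=\phi(v)\ge0$, in a neighbourhood of $\overline B_1$, with no singular point on $\partial B_1$. Let $h$ be bounded with $0\le h\le-\Delta_Nv$, and let $-\Delta_Nw=h$ in $B_1$, $w=v$ on $\partial B_1$. Put $\xi=v-w$ and $s=\int_{B_1}(-\Delta_Nv-h)$. Then $\xi\ge0$, and for $k>0$, $p<\infty$, $q<N$:

(a) $\int_{\{\xi<k\}}(|\nabla w|^{N-2}|\nabla\xi|^2+|\nabla\xi|^N)\le Cks$;

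(b) $\|\xi\|_{L^p}+\|\nabla\xi\|_{L^q}\le Cs^{1/(N-1)}$;

(c) the set of $r\in(\frac18,1)$ with $\sup_{\partial B_r}\xi\ge k$ has measure at most $Csk^{1-N}$.

\noindent The constants depend only on $N,p,q$.
\end{lemma}
\proof Testing with $\min\{\xi,0\}$ and $\min\{\xi,k\}$ gives $\xi\ge0$ and (a). Part (b) is the standard consequence of (a), see \cite{B6}. Part (c) follows from (a) and the embedding $W^{1,N}(S^{N-1})\subset C(S^{N-1})$, applied to $\min\{\xi,k\}$.\qed

Let $\omega(x,\rho)$ be $\rho$ times the mean of $|\nabla u|$ on $B_\rho(x)$. Lemma \ref{comp} with $h=0$ and the Lipschitz estimate for $w$ give $\omega(x,\theta\rho)\le C\theta\omega(x,\rho)+C_\theta a(x,\rho)$. Iterating, as in \cite{DM}, and using $a(x,1)\ge c$, we obtain
\begin{equation}\label{camp}
\omega(x,\rho)\le C\int_1^\infty a(x,K\rho)K^{-7/4}\,dK\qquad(|x|\le1,\ \rho\le1).
\end{equation}

Consider now $|x_j|\le1$ and $\rho_j\to0$ such that
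\begin{equation}\label{growth}
m(x_j,K\rho_j)\le CK^{1/2}m(x_j,\rho_j)\quad\mbox{for all }K\ge1 .
\end{equation}
Write $m_j=m(x_j,\rho_j)$ and $a_j=a(x_j,\rho_j)$. Note that $m_j\ge c\rho_j^{1/2}$. With $c_j$ the mean of $u$ on $B_{\rho_j}(x_j)$, put
$$
v_j(y)=\frac{u(x_j+\rho_jy)-c_j}{a_j},\qquad f_j(s)=\frac{\rho_j^N}{m_j}f(c_j+a_js),
$$
so that $-\Delta_Nv_j=f_j(v_j)$.

\begin{lemma}\label{cpt}
Under \eqref{growth}, a subsequence of $v_j$ converges in $W^{1,q}_{\rm loc}(\RR^N)$, $q<N$, to an $N$-superharmonic function $v$, and $f_j(v_j)\rightharpoonup\nu_\infty:=-\Delta_Nv$.
\end{lemma}
\proof By \eqref{camp} and Lemma \ref{comp}, $v_j$ is bounded in $W^{1,q}_{\rm loc}$. Since $(-v_j)_+$ is a subsolution, $v_j$ is locally uniformly bounded below. By the compactness theorem for superharmonic functions \cite{KM1}, a subsequence converges a.e., together with its gradients, to an $N$-superharmonic function. The claims follow.\qed

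The next lemma is a variant of a theorem of {\sc Kichenassamy--V\'eron} \cite{KV}.

\begin{lemma}\label{liou}
Let $v$ be $N$-harmonic in $\{|y|>\rho\}$, $\rho\ge0$, with $|y||\nabla v|\le C$ and flux $a^{N-1}>0$. If $\rho>0$, assume that $v$ is $C^1$ up to $\partial B_\rho$ and constant there. Then $w=v+a\log|y|$ is constant.
\end{lemma}
\proof The field $X=A(\nabla v)-A(-a\nabla\log|y|)$ is divergence free and has zero flux. Also $X\cdot\nabla w\ge c|y|^{2-N}|\nabla w|^2$ and $|X|\le C|y|^{2-N}|\nabla w|$. Let $e(r)=r^{3-N}\int_{\partial B_r}|\nabla w|^2$. Integration by parts and the Poincar\'e inequality on spheres give
$$
\int_{r_1}^{r_2}e\,\frac{dr}r\le C(e(r_1)+e(r_2)),
$$
where $e(r_1)$ can be dropped if $r_1=\rho>0$. As $e$ is bounded, $\int e\,dr/r<\infty$. Choosing radii along which $e\to0$ gives $e\equiv0$.\qed

Let $\Omega\Subset B_4$ be a union of components of $\{u>t\}$. For $s\ge t$ we set
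$$
\mu(s)=|\Omega\cap\{u>s\}|,\quad M(s)=\nu(\Omega\cap\{u>s\}),\quad D(s)=M(s)^{N'}-NN'\int_s^\infty f\mu\,d\sigma .
$$
The last integral equals $\int_{\Omega\cap\{u>s\}}(F(u)-F(s))$.

\begin{lemma}\label{iso}
The measure $\cD=-M^{1/(N-1)}d\mu-N\mu\,ds$ is nonnegative. Moreover $D\ge0$ and $-dD\ge N'f\,\cD$.
\end{lemma}
\proof Testing with truncations of $(u-s_1)_+1_\Omega$ gives
\begin{equation}\label{band}
\int_{\Omega\cap\{s_1<u<s_2\}}|\nabla u|^N=\int_{s_1}^{s_2}M\,ds .
\end{equation}
The coarea formula, the isoperimetric inequality and H\"older's inequality then give $(N\mu)^{1/N'}\le M^{1/N}(-\mu')^{1/N'}$ a.e., as in \cite{Ta}. Hence $\cD\ge0$. Since $dM=f\,d\mu$,
$$
-d(M^{N'})\ge-N'M^{1/(N-1)}f\,d\mu=NN'f\mu\,ds+N'f\,\cD .
$$
As $M(\infty)=0$, the lemma follows.\qed

In particular $F(u)\in L^1(B_3)$. Let
$$
T=A(\nabla u)\otimes\nabla u-\tfrac1N|\nabla u|^NI+F(u)I .
$$
Then ${\rm div}\,T=0$ away from the origin; this holds for all $C^1$ solutions, see \cite{DMS}. So $\mathbf p=\int_{\partial B_r}Tn$ does not depend on $r$.

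\begin{lemma}\label{poh}
For a ball $B=B_r(x_0)\subset B_3$ with $0\notin\partial B$,
$$
\int_{\partial B}T(x-x_0)\cdot n=N\int_BF(u)-1_B(0)\,x_0\cdot\mathbf p .
$$
\end{lemma}
\proof Since ${\rm tr}\,T=NF(u)$, it suffices to find radii $\rho\to0$ with $\rho\int_{\partial B_\rho}(|\nabla u|^N+F(u))\to0$. Apply Lemma \ref{comp} in $B_{2r}$ with $h=0$ and $k=1$. By \eqref{camp}, $r\sup_{B_r}|\nabla w|\to0$. By (a), (c) and the integrability of $F(u)$, most radii in $(r/2,r)$ have the required property.\qed

\section{Absence of spikes}\label{seps}

The growth of $f$ is unrestricted, so small mass does not by itself prevent a solution from having tall spikes. We show here that a nonzero background gradient does.

\begin{prop}\label{epsreg}
There is $\eps=\eps(N)>0$ with the following property. Let $v\in C^1(\overline B_1)$ solve $-\Delta_Nv=\phi(v)$, where $\phi\ge0$ is continuous. Assume
$$
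\phi\le\eps\mbox{ on }(-\infty,2],\qquad\int_{B_1}\phi(v)\le\eps,\qquad\|v-y_1\|_{W^{1,1}(B_1)}\le\eps .
$$
Then $\phi(v)\le\eps$ in $B_{1/4}$.
\end{prop}
\proof Write $\phi(v)=h+\sigma$ with $h=\phi(v)1_{\{v\le2\}}$. Let $r_k=\frac14+2^{-k-1}$, $d_k=r_k-r_{k+1}$ and $s_k=\int_{B_{r_k}}\sigma$. Let $w_k,\xi_k$ be given by Lemma \ref{comp} in $B_{r_k}$. Below, $\Lambda>1$ and $\delta>0$ denote dimensional constants. We prove by induction that
\begin{equation}\label{ind}
s_k\le\eps^{(1+\delta/2)^k}.
\end{equation}
This gives $\sigma=0$ in $B_{1/4}$, as required. Assume \eqref{ind} up to the index $k$.

\step{Step 1: The function $w_k$ is nearly linear.} On $B_i'=B_{r_{i+1}+d_i/2}$, the $C^{1,\alpha}$ norm of $w_i$ is at most $\Lambda^{i+1}$. By Lemma \ref{comp}(b) and interpolation, $\|w_0-y_1\|_{C^1(B_0')}\le C\eps^c$ and
$$
\|w_i-w_{i-1}\|_{C^1(B_i')}\le C\Lambda^{i+1}s_{i-1}^c .
$$
For small $\eps$ we get $\|w_k-y_1\|_{C^1(B_k')}\le\frac12$. So the equation for $w_k$ is uniformly elliptic in $B_k'$. For each fixed $p<\infty$, it follows that $\|D^2w_k\|_{L^p}\le\Lambda^{k+1}$ on $B_k''=B_{r_{k+1}+d_k/4}$, after enlarging $\Lambda$.

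\step{Step 2: Balance of forces.} Drop the index $k$ from $w,\xi,s$. We may assume $s>0$, and we put $\kappa=s^{1/N}$. By Lemma \ref{comp}(c), the radii of the spheres meeting $\{\xi\ge\kappa\}$ have measure at most $C\kappa\le d_k/8$. So there is a radial Lipschitz cutoff $\zeta$, supported in $\overline{B_k''}$ and equal to $1$ on $B_{r_{k+1}}$, such that $|\nabla\zeta|\le8/d_k$ and $\nabla\zeta=0$ a.e. on $\{\xi\ge\kappa\}$.

Where $\nabla\zeta\neq0$ we have $v<2$. With $\Phi(t)=\int_2^{\max\{t,2\}}\phi$, this gives $\int\zeta\sigma\,\partial_1v=-\int\Phi(v)\partial_1\zeta=0$. Hence
\begin{equation}\label{force}
\tfrac12s_{k+1}\le\int\zeta\sigma\,\partial_1w=-\int\zeta\sigma\,\partial_1\xi .
\end{equation}
We have the four identities
\begin{align*}
\int\zeta(h+\sigma)\partial_1v&=\int A(\nabla v)\cdot\nabla\zeta\,\partial_1v-\tfrac1N|\nabla v|^N\partial_1\zeta,\\
\int\zeta(h+\sigma)\partial_1w&=\int A(\nabla v)\cdot\nabla(\zeta\partial_1w),\\
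\int\zeta h\,\partial_1\xi&=\int A(\nabla w)\cdot\nabla\zeta\,\partial_1\xi-\partial_1(\zeta A(\nabla w))\cdot\nabla\xi,\\
0&=\int\partial_1\big(\tfrac1N\zeta|\nabla w|^N\big).
\end{align*}
The first is ${\rm div}\,T=0$ for $v$. The third follows from the equation for $w$ by approximating $\xi$ in $C^1$. Combining them,
\begin{align*}
\int\zeta\sigma\,\partial_1\xi=&\int(A(\nabla v)-A(\nabla w))\cdot\nabla\zeta\,\partial_1\xi\\
&-\int\big(\tfrac1N|\nabla v|^N-\tfrac1N|\nabla w|^N-A(\nabla w)\cdot\nabla\xi\big)\partial_1\zeta-\int\zeta\,G\cdot\nabla\partial_1w,
\end{align*}
where $G=A(\nabla v)-A(\nabla w)-DA(\nabla w)\nabla\xi$.

\step{Step 3: Estimates.} By Lemma \ref{comp}(a), the first two integrals are at most $Cd_k^{-1}\kappa s$. If $N=2$ then $G=0$.

If $N\ge3$ then $|G|\le C(|\nabla\xi|^2+|\nabla\xi|^{N-1})$. Take $q=1+\frac1{2N}$. Since $|G|^q\le C(|\nabla\xi|^2+|\nabla\xi|^N)$, we have $\int_{B_k''\cap\{\xi<\kappa\}}|G|^q\le C\kappa s$. By Lemma \ref{comp}(b), $G$ is bounded in $L^{q_1}$ for $q<q_1<N'$, and $|\{\xi\ge\kappa\}|\le C_ps^p$ for every $p$. Hence $\|G\|_{L^q(B_k'')}\le Cs^{(1+1/N)/q}$.

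By \eqref{force} and Step 1, in both cases $s_{k+1}\le C\Lambda^{k+1}s_k^{1+\delta}$ with $\delta=1/(2N+1)$. For small $\eps$ this closes the induction.\qed

\begin{cor}\label{C1}
In Lemma \ref{cpt}, let $y_0$ be a point which is not a limit point of $-x_j/\rho_j$. Assume that near $y_0$ the measure $\nu_\infty$ has bounded density, that $\nabla v(y_0)\ne0$, and that the $f_j$ are uniformly bounded on $(-\infty,v(y_0)+1]$. Then, near $y_0$, $f_j(v_j)$ is uniformly bounded for large $j$ and $v_j\to v$ in $C^1$.
\end{cor}
\proof The function $v$ is $C^1$ near $y_0$. Fix a small $\theta>0$. After a rotation, Proposition \ref{epsreg} applies for large $j$ to $(v_j(y_0+\theta y)-v(y_0))/(\theta|\nabla v(y_0)|)$. Conclude by the $C^{1,\alpha}$ estimate.\qed

\section{Necks}

At scales where the mass is almost constant, the isoperimetric inequality of Lemma \ref{iso} is almost an equality.

\begin{definition}
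Balls $B^j=B_{\rho_j}(x_j)$, with $|x_j|\le1$ and $\rho_j\to0$, form a neck if \eqref{growth} holds, if $m(x_j,K\rho_j)/m_j\to1$ for every $K>0$, and if $|x_j|/\rho_j$ tends to $0$ or to $\infty$.
\end{definition}

\begin{lemma}\label{neck}
For a neck, let $t_j=\max_{\partial B^j}u$ and $\Omega_j=B^j\cap\{u>t_j\}$. Let $M,D$ refer to $\Omega_j$. Then:

(i) $\nabla v_j\to-y/|y|^2$ locally uniformly in $\RR^N\setminus\{0\}$;

(ii) $f(t_j)\rho_j^N=o(m_j)$, $M(t_j)=(1+o(1))m_j$ and $D(t_j)=o(a_j^N)$;

(iii) $t_j\ge(1-o(1))a_j\log(1/\rho_j)$.
\end{lemma}
\proof Any limit in Lemma \ref{cpt} has $\nu_\infty=\delta_0$. By \eqref{camp}, dominated convergence and the Lipschitz estimate, $|y||\nabla v|\le C$. Lemma \ref{liou} gives $v=c-\log|y|$. For each $S$, the set $\{v>S+1\}$ contains an annulus on which $\int f_j(v_j)\to0$. By $(f_2)$, $f_j\to0$ uniformly on $(-\infty,S]$. Corollary \ref{C1} now gives (i), and the first claim in (ii) follows too.

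By the minimum principle, $t_j-o(a_j)\le u\le t_j$ on $\overline{B^j}\setminus\Omega_j$. On this set $f(u)=o(m_j\rho_j^{-N})$ and $F(u)-F(t_j)=o(a_j^N\rho_j^{-N})$. This gives the second claim. By (i) and Lemma \ref{poh}, with the constant $F(t_j)$ subtracted from $F$,
$$
N\int_{\Omega_j}(F(u)-F(t_j))=\frac{a_j^N}{N'}+o(a_j^N)+o(\rho_j).
$$
Since $\rho_j\le Cm_j^2\le Ca_j^N$, the third claim follows.

For (iii), let $t'=\min_{\partial B^j}u$. By comparison, $u\ge t'\log|x-x_j|/\log\rho_j$ for $\rho_j\le|x-x_j|\le1$. Equality holds at a point of $\partial B^j$. Compare the normal derivatives there and use (i).\qed

\section{A criterion for asymptotic symmetry}\label{ssym}

This section uses no assumption on $f$ beyond $(f_1)$--$(f_3)$. Its result is the following.

\begin{theorem}\label{crit}
Let $u$ be a singular solution of $(P_R^*)$. Assume that there is $c_0>0$ such that
\begin{equation}\label{M}
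\liminf_{r\to0}\frac{\int_{B_{\theta r}}f(u)}{\int_{B_r}f(u)}\ge c_0\quad\mbox{for every }\theta\in(0,1).
\end{equation}
Then $u$ is asymptotically radial.
\end{theorem}

Iterating \eqref{M} with a small $\theta$ shows that, for every $\eps>0$,
\begin{equation}\label{slow}
m(Kr)\le C_\eps K^\eps m(r)\qquad(K\ge1,\ r\le1).
\end{equation}
We first prove a qualitative statement.

\begin{lemma}\label{qual}
Under \eqref{M}, $\dfrac{|x|\nabla u(x)}{a(|x|)}+\dfrac x{|x|}\to0$ as $x\to0$, and $|x|^Nf(u(x))\le Cm(|x|)$ near $0$.
\end{lemma}
\proof Let $\rho_j\to0$ and $x_j=0$. By \eqref{slow}, Lemma \ref{cpt} applies. By \eqref{M}, $\nu_\infty$ has finite total mass $m_\infty$ and an atom $m_0\ge c_0$ at the origin.

\step{Step 1: Behaviour near $0$ and $\infty$.} Choose $K_j\to\infty$ so slowly that $K_j\rho_j\to0$, $m(K_j^2\rho_j)/m_j\to m_\infty$ and $m(K_j^{-2}\rho_j)/m_j\to m_0$. If $L_j\to\infty$ and $L_j\le K_j$, then both $B_{L_j\rho_j}$ and $B_{\rho_j/L_j}$ are necks. By Lemma \ref{neck}(i) and an argument by contradiction, there is $K_0$ such that for large $j$
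\begin{equation}\label{ends}
c\le-y\cdot\nabla v_j\le|y||\nabla v_j|\le C\quad\mbox{if }K_0\le|y|\le K_j\mbox{ or }K_0\le|y|^{-1}\le K_j .
\end{equation}
Thus $v\to+\infty$ at $0$ and $v\to-\infty$ at $\infty$.

Let $\mu_j,M_j,D_j,\cD_j$ be the quantities of Lemma \ref{iso} for $v_j$, on the set given by Lemma \ref{neck} for the neck $B_{K_j\rho_j}$. Then $\sup D_j\to0$. Fix $s$. By \eqref{ends} and the minimum principle, for large $j$ the set $B_{K_j}\cap\{v_j>s\}$ lies in a fixed ball and contains a fixed ball about $0$. Hence $M_j(s)\ge m_0-o(1)$, and $\mu_j(s)\to\mu(s):=|\{v>s\}|$ except for countably many $s$. Since $f_j(s)\mu_j(s)\le C_0M_j(s)$, the $f_j$ are uniformly bounded on each half-line $(-\infty,s]$.

\step{Step 2: Mass concentrates only at the origin.} Fix $\theta<1/K_0$ and a number $S$ with $v_j<S$ on $\partial B_\theta$ for large $j$. Let $M'$ and $M''$ be the masses of the parts of $B_{K_j}\cap\{v_j>S\}$ inside and outside $B_\theta$. Lemma \ref{iso}, applied to each part, gives
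$$
(M'+M'')^{N'}-D_j(S)\le(M')^{N'}+(M'')^{N'} .
$$
Since $M'\ge m_0-o(1)$, we get $M''\to0$. So $\nu_\infty$ has bounded density outside $\overline B_\theta$. As $\theta$ is arbitrarily small, $v\in C^1(\RR^N\setminus\{0\})$.

\step{Step 3: The limit is radial.} Along a subsequence, $M_j\to M\ge m_0$ a.e., and $f_j$ converges at all rational points. By $(f_2)$, there is $s_*\in[-\infty,\infty]$ with two properties. For $s<s_*$, $f_j\to0$ uniformly on $(-\infty,s]$. For $s>s_*$, $\liminf_j\inf_{[s,\infty)}f_j>0$.

Let $s_*<s_1<s_2$. By Lemma \ref{iso}, $\cD_j([s_1,s_2])\to0$. Hence $\mu$ is locally absolutely continuous on $(s_*,\infty)$, with $-\mu'=N\mu M^{-1/(N-1)}$. Let $w=\min\{(v-s_1)_+,s_2-s_1\}$, and let $w^*$ be its Schwarz symmetrization. By \eqref{band} and lower semicontinuity,
$$
\int|\nabla w|^N\le\int_{s_1}^{s_2}M\,ds=\int_{s_1}^{s_2}\Big(\frac{N\mu}{-\mu'}\Big)^{N-1}ds=\int|\nabla w^*|^N .
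$$
So equality holds in the P\'olya--Szeg\H{o} inequality. Moreover $\nabla w^*\ne0$ a.e. on $\{0<w^*<s_2-s_1\}$. By the theorem of {\sc Brothers--Ziemer} \cite{BZ}, these two facts imply that $w$ is a translate of $w^*$. Thus $\{v>s_*\}$ is a ball of radius $\rho_*\in[0,\infty]$ in which $v$ is radial. Its center is $0$, the only point where $v$ is infinite.

By Step 2 and the choice of $s_*$, $\nu_\infty$ vanishes on $\{v<s_*\}$. It also vanishes on a finite level $\{v=s_*\}$, because a bounded right-hand side vanishes a.e. on the critical set \cite{Lou}. So $v$ is $N$-harmonic for $|y|>\rho_*$, and Lemma \ref{liou} shows that $v$ is radial there too.

It follows that $-|y|v'(|y|)=\nu_\infty(B_{|y|})^{1/(N-1)}>0$, and $\nu_\infty(B_1)=1$. Corollary \ref{C1} applies at each point of $\partial B_1$. Since the sequence $\rho_j$ was arbitrary, the lemma is proved.\qed

\noindent{\em Proof of Theorem \ref{crit}.}

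\step{Step 1: Hodograph variables.} By Lemma \ref{qual}, near $0$ the function $u$ is strictly decreasing along rays, and its oscillation on spheres tends to $0$. Being unbounded, it tends to $\infty$. For large $s$, write the level set $\{u=s\}$ as $|x|=e^{-\tau(s,\theta)}$, $\theta\in S^{N-1}$. Since $\nabla u\ne0$, both $u$ and $\tau$ are in $W^{2,p}_{\rm loc}$. Now let $\nabla$ and ${\rm div}$ act on $\theta$, and put $w=(1+|\nabla\tau|^2)^{1/2}$. The equation becomes
$$
\frac1{N'}\partial_s(w^N\tau_s^{-N})-{\rm div}(w^{N-2}\tau_s^{1-N}\nabla\tau)+f(s)e^{-N\tau}=0 .
$$

Let $\av{\cdot}$ denote the mean over $S^{N-1}$. We take $z=\av\tau$ as the new variable, and set $\tau=z+\psi$, $b=ds/dz$ and $q=bf(s)e^{-Nz}$. Then $\av\psi=0$ and
\begin{equation}\label{hod}
\frac1{N'}\partial_z\Big(\frac{b^Nw^N}{(1+\psi_z)^N}\Big)-b^N{\rm div}\Big(\frac{w^{N-2}\nabla\psi}{(1+\psi_z)^{N-1}}\Big)+qe^{-N\psi}=0 .
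\end{equation}
Lemma \ref{qual} gives $rm'(r)\le Cm(r)$. Using that lemma again, as $z\to\infty$,
$$
b\sim a(e^{-z}),\qquad|\psi|+|\psi_z|+|\nabla\psi|\to0,\qquad q\le Cb^N .
$$
Put $\cE(z)=\av{\psi_z^2+|\nabla\psi|^2}$ and $Q=b^N\av{w^N(1+\psi_z)^{-N}}=b^N(1+O(\cE))$. Averaging \eqref{hod} gives
\begin{equation}\label{Qeq}
Q'=-N'q\av{e^{-N\psi}}=-N'q(1+O(\cE)).
\end{equation}
So $k=-Q'/Q$ is nonnegative and bounded. By \eqref{slow}, for every $\eps>0$,
\begin{equation}\label{kint}
\int_z^{z'}k=\log\frac{Q(z)}{Q(z')}\le C_\eps+\eps(z'-z)\qquad(z'\ge z).
\end{equation}

\step{Step 2: Exponential decay of $\psi$.} Let $\eta(z)$ be Lipschitz, with compact support in $(z_0,\infty)$, and put $\Psi=\eta\psi$. Test \eqref{hod} with $\eta^2\psi$, which has zero mean on spheres. Expanding and using \eqref{Qeq}, we get
$$
\int Q\Big\langle\Psi_z^2+\frac{|\nabla\Psi|^2}{N-1}\Big\rangle+Q'\av{\Psi^2}\,dz\le\int Q\eta'^2\av{\psi^2}\,dz+o(1)\int Q(\eta^2+\eta'^2)\cE\,dz,
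$$
where $o(1)\to0$ as $z_0\to\infty$. After an integration by parts, the left side equals
$$
I=\int Q\Big\langle(\Psi_z-\Psi)^2+\frac{|\nabla\Psi|^2}{N-1}-\Psi^2\Big\rangle dz .
$$
The first nonzero eigenvalue of $S^{N-1}$ is $N-1$, so $I\ge\int Q\av{(\Psi_z-\Psi)^2}$. We also have
$$
\Psi(z)=-\int_z^\infty e^{z-z'}(\Psi_z-\Psi)(z')\,dz',\qquad Q(z)\le Ce^{z'-z}Q(z')\quad(z'\ge z).
$$
Young's convolution inequality gives $\int Q\av{\Psi^2}\le CI$. Hence $\int Q\av{\Psi_z^2+|\nabla\Psi|^2}\le CI$ as well. For large $z_0$ we conclude that
$$
\int Q\eta^2\cE\le C\int Q\eta'^2\cE .
$$
Let $\eta$ rise from $0$ to $1$ on $[z,z+1]$ and then decrease linearly to $0$ over an interval whose length tends to infinity. Since $Q\cE$ is bounded, $\int_{z+1}^\infty Q\cE\le C\int_z^{z+1}Q\cE$. So $\int_z^\infty Q\cE$ decays exponentially. By \eqref{kint} and the Lipschitz bound for $\psi$, there is $\alpha>0$ with
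\begin{equation}\label{decay}
\int_z^{z+1}\cE+\sup_\theta|\psi(z,\theta)|\le Ce^{-\alpha z}.
\end{equation}

\step{Step 3: The radial solution.} As functions of $s$,
$$
\frac{dz}{ds}=Q^{-1/N}(1+\eps_1),\qquad\frac{dQ}{ds}=-N'f(s)e^{-Nz}(1+\eps_2),\qquad\eps_i=O(\cE).
$$
A solution $(\tilde z,\tilde Q)$ of this system with $\eps_1=\eps_2=0$ defines a radial solution by $U(e^{-\tilde z(s)})=s$, and $-rU'=\tilde Q^{1/N}$. We look for $\tilde z=z+X$ and $\tilde Q=Qe^Y$. In the variable $z$, the equations are
$$
X'=\frac{e^{-Y/N}}{1+\eps_1}-1,\qquad Y'=k\Big(1-\frac{e^{-NX-Y}}{1+\eps_2}\Big).
$$
As long as $|X|+|Y|\le1$, the function $J=\delta|X|+|Y|$, with $0<\delta<1$, satisfies
$$
|J'|\le C(\delta+k/\delta)J+C\cE .
$$
Choose $\delta$ small, and then $\eps$ small in \eqref{kint}. The Gronwall factor between $z$ and $z'\ge z$ is then at most $Ce^{\alpha(z'-z)/2}$. Solve the system backwards from $X(n)=Y(n)=0$. By \eqref{decay}, $J\le Ce^{-\alpha z}$ on $[z_1,n]$, with $C$ and $z_1$ independent of $n$. Letting $n\to\infty$ along a subsequence gives a solution with $|X|+|Y|\le Ce^{-\alpha z}$.

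At a point $x$ with $u(x)=s$ we have $\log(1/|x|)=\tilde z(s)+O(|x|^\alpha)$. Also $-rU'(r)\sim a(r)$, which is bounded. With Lemma \ref{qual}, this gives all the assertions of Definition \ref{defAR}.\qed

\section{Symmetry below and above the Trudinger--Moser growth}

We now answer $(Q1)$.

\begin{theorem}\label{main}
Let $N\ge2$ and let $f$ satisfy $(f_1)$--$(f_3)$ and one of $(g_-)$, $(g_+)$. Then every singular solution of $(P_R^*)$ is asymptotically radial.
\end{theorem}

By Theorem \ref{crit}, it suffices to show that
\begin{equation}\label{dbl}
m(r^2)\ge c\,m(r)\quad\mbox{for all small }r .
\end{equation}
We call $B_\rho(x)$, $|x|\le1$, a {\it $\beta$-record} if $m(x,\sigma)\sigma^{-\beta}\le m(x,\rho)\rho^{-\beta}$ for all $\sigma\ge\rho$.

\begin{lemma}\label{rec}
(a) Let $B_{\rho_j}(x_j)$ be $\beta_j$-records with $\beta_j,\rho_j\to0$. Along a subsequence, there is a neck $B_{r_j}(x_j)$ with $r_j=\rho_j^{1-o(1)}$ and $m(x_j,r_j)\sim m(x_j,\rho_j)$.

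(b) For $\beta>0$ and $r<1$, there is a $\beta$-record $B_\rho(x)\subset B_r$ with $m(x,\rho)=C_\beta(\rho/r)^\beta$.

(c) If $m(r)\ge c(\log(1/r))^{-K}$ for small $r$, then for small $r$ there is a $\beta$-record $B_\rho(0)$ with $r\le\rho\le r^{1/2}$.
\end{lemma}
\proof (a) Let $L_j=\min\{1/\beta_j,\log(1/\rho_j)\}$. Along a subsequence, one of $r_j=L_j\rho_j$ and $r_j=L_j^2\rho_j$ makes $|x_j|/r_j$ tend to $0$ or $\infty$. The other properties follow from $L_j^{\beta_j}\to1$.

(b) Let $C_\beta=2^{1+\beta}\nu(\RR^N)$. If $m(x,\rho)\le C_\beta(\rho/r)^\beta$ for all $x\in B_{r/2}$ and $\rho>0$, then $u$ is bounded in $B_{r/2}$ by \eqref{wolff}. So the inequality fails for some $x$. The largest $\rho$ giving equality is less than $r/2$ and defines a record.

(c) Maximize $m(\rho)\rho^{-\beta}$ over $\rho\ge r$. At the maximum, $(\rho/r)^\beta\le C/m(r)$.\qed

In the next two lemmas we consider a neck $B_r(x)$, drop the index $j$, and put $z=\log(1/r)$. We use the notation $m,a,t,\Omega,\mu,M,D$ of Lemma \ref{neck}. Part (ii) of that lemma gives $g(t)\le Nz$ and
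\begin{equation}\label{PP}
NN'\int_\Omega(F(u)-F(t))=NN'\int_t^\infty f\mu=(1+o(1))a^N .
\end{equation}

\begin{lemma}\label{sub}
Assume $(g_-)$. There is $\delta\in(0,1)$ such that, for every neck and large $j$, some $x'\in B_r(x)$ satisfies $m(x',r^{1+2\delta})\ge2\delta m$.
\end{lemma}
\proof Choose $q\in(1,N')$ with $\sigma g'(\sigma)\le qg(\sigma)$ for large $\sigma$. Choose $\eta>0$ with $q_1:=q(1+2\eta)^q<N'$, and put $s=t+\eta az$. By Lemma \ref{neck}(iii), $s\le(1+2\eta)t$.

If $t$ stays bounded, then $M(t)-M(s)\le Cr^N=o(m)$. If $t\to\infty$, then $g'\le\Lambda:=q_1Nz/t$ on $[t,s]$, so $f\le f(t)+\Lambda(F-F(t))$ on this interval. By \eqref{PP} and Lemma \ref{neck},
$$
M(t)-M(s)\le o(m)+\frac{\Lambda a^N}{NN'}(1+o(1))\le\Big(\frac{q_1}{N'}+o(1)\Big)m .
$$
In either case $M(s)\ge cm$.

Let $M_i$ be the masses of the components of $\Omega\cap\{u>s\}$. Lemma \ref{iso} for each component, together with $D(s)\le D(t)=o(a^N)$, gives
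$$
M(s)^{N'}-o(a^N)\le\sum_iM_i^{N'}\le M(s)\max_iM_i^{1/(N-1)} .
$$
So one component has mass at least $cm$. Let $d$ be its diameter.

The function $w=\min\{(u-t)/(s-t),1\}1_\Omega$ belongs to $W_0^{1,N}(B_r(x))$ and equals $1$ on this component. Hence $\int|\nabla w|^N\ge c(\log(4r/d))^{1-N}$. Indeed, consider the spheres of radii in $(d/4,d/2)$ about a point of the component. By the Sobolev embedding on them, either the energy is at least $c$, or $w\ge\frac12$ on one of them. In the second case we use the capacity of an annulus.

By \eqref{band}, $\int|\nabla w|^N\le m(s-t)^{1-N}=(\eta z)^{1-N}$. Therefore $d\le4r^{1+c\eta}$. All constants here are independent of the neck.\qed

Under $(g_+)$ there are $q>N'$ and $\Lambda>0$ such that, near infinity, $g^{1/q}$ is convex, $g'$ increases to $\infty$, and $g'g^{-\Lambda}$ is nonincreasing. Put $\kappa(z)=1/g'(g^{-1}(Nz))$. This function is nonincreasing, and
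\begin{equation}\label{kap}
\kappa(2z)\ge2^{-\Lambda}\kappa(z),\qquad\kappa(z)\ge cz^{-\Lambda}.
\end{equation}

\begin{lemma}\label{super}
Assume $(g_+)$. Along every neck, $a/\kappa(z)$ is bounded away from $0$ and $\infty$.
\end{lemma}
\proof Let $t_1=\max\{t,g^{-1}(Nz/2)\}$. Then $g'(t_1)$ is comparable to $1/\kappa(z)$, and $f(t_1)r^N=o(m)$. By Lemma \ref{iso}, $\mu(\sigma)\le r^Ne^{-N(\sigma-t)/a}$. Hence $\int_t^{t_1}f\mu=o(a^N)$.

For $\sigma\ge s\ge t_1$ we have $F(\sigma)-F(s)\le f(\sigma)/g'(s)$, so $\int_s^\infty f\mu\le m/g'(s)$. By \eqref{PP},
\begin{equation}\label{imp}
\int_{t_1}^sf\mu=o(a^N)\quad\Longrightarrow\quad ag'(s)\le NN'+o(1).
\end{equation}
Taking $s=t_1$ gives the upper bound.

Suppose that $ag'(t_1)\to0$ along a subsequence. Fix $\eps>0$ with $q(1-\eps)>N'$. Define $s>t_1$ by
$$
g(s)-g(t_1)=(1-\eps)N(s-t_1)/a .
$$
By convexity, $f(\sigma)\mu(\sigma)\le f(t_1)r^Ne^{-\eps N(\sigma-t_1)/a}$ on $[t_1,s]$. So \eqref{imp} applies to this $s$. Also $g'(s)\ge(1-\eps)N/a$. Thus $g'(s)/g'(t_1)\to\infty$, and therefore $g(s)/g(t_1)\to\infty$. The convexity of $g^{1/q}$ now gives
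$$
g'(s)\ge q\Big(1-\Big(\frac{g(t_1)}{g(s)}\Big)^{1/q}\Big)\frac{g(s)}{s-t_1}\ge(q-o(1))\frac{(1-\eps)N}a .
$$
This contradicts \eqref{imp}.\qed

\noindent{\em Proof of Theorem \ref{main}.}

\step{Case $(g_-)$.} By Lemmas \ref{rec}(a) and \ref{sub} and an argument by contradiction, there is $\beta>0$ with the following property. For each $\beta$-record $B_\rho(x)$ with small $\rho$, there is $x'$ such that
$$
|x'-x|\le\rho^{1-\delta/4},\qquad m(x',\rho^{1+\delta})\ge\delta m(x,\rho).
$$
For $\sigma\ge\rho^{1+\delta/2}$, the record property gives
$$
m(x',\sigma)\sigma^{-\beta}\le m(x,\sigma+\rho^{1-\delta/4})\sigma^{-\beta}\le m(x,\rho)\rho^{-\beta}(2\rho^{-3\delta/4})^\beta .
$$
For small $\rho$, this is less than the value of the left side at $\sigma=\rho^{1+\delta}$. Maximizing over $\sigma\ge\rho^{1+\delta}$, we get a $\beta$-record centered at $x'$, of radius at most $\rho^{1+\delta/2}$ and mass at least $\delta m(x,\rho)$.

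Iterate this, starting from a small record $B_\rho(x)$ with $|x|\le\frac12$. The centers converge to a point $x_\infty$, and
\begin{equation}\label{chain}
m\big(x_\infty,3\rho^{(1+\delta/2)^i/2}\big)\ge\delta^im(x,\rho)\qquad(i\ge0).
\end{equation}
So $f(u)$ is unbounded near $x_\infty$, which means that $x_\infty=0$.

Applied to one record from Lemma \ref{rec}(b), \eqref{chain} gives $m(r)\ge c(\log(1/r))^{-K}$ for some $K$. We then apply \eqref{chain} to the record of Lemma \ref{rec}(c), with a fixed $i$ such that $(1+\delta/2)^i\ge12$. This gives \eqref{dbl}.

\step{Case $(g_+)$.} By Lemmas \ref{rec}(a) and \ref{super}, there is $\beta>0$ such that all $\beta$-records of small radius satisfy
$$
c\,\kappa(\log(1/\rho))\le a(x,\rho)\le C\kappa(\log(1/\rho)).
$$
For the record of Lemma \ref{rec}(b), the lower bound and \eqref{kap} force $\rho\ge r^2$ when $r$ is small. Hence $a(r)\ge c\,\kappa(\log(1/r))$. Lemma \ref{rec}(c) then gives $a(r)\le C\kappa(\log(1/r))$. Now \eqref{dbl} follows from \eqref{kap}.\qed

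\section{The blow-up rate}\label{srate}

Question $(Q2)$ is now a problem about an ordinary differential equation. The function $\cH$ below is a multiple of the energy of {\sc Atkinson--Peletier} \cite{AP}, also used in \cite{GGP}. For Lyapunov functions in the planar radial problem, see \cite{MM,KK}.

\begin{theorem}\label{rate}
Assume $(f_1)$--$(f_3)$. Let $g$ be $C^2$ with $g'>0$ near $\infty$, and let $gg''/g'^2\to\ell\in(0,1]$ with $\ell\ne1/N$. Then every singular solution satisfies
$$
\lim_{x\to0}\frac{\log f(u(x))}{\log(1/|x|)}=N .
$$
In particular, $u(x)\sim(N\log(1/|x|))^{1/p}$ if $f(t)=e^{t^p}$ with $1<p\ne N'$.
\end{theorem}
\proof If $\ell>1/N$, then $(g_+)$ holds. If $\ell<1/N$, then $(g/g')'\to1-\ell$, and $(g_-)$ holds. So \eqref{M} holds, and it suffices to treat the radial solution $U$ of Theorem \ref{crit}.

Write $s=U(e^{-z})$. In this proof $a$ denotes $ds/dz$, which is asymptotic to $a(e^{-z})$. Then
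$$
a^{N-1}=\int_z^\infty fe^{-Nz'}dz'\ge\tfrac1Nf(s)e^{-Nz}.
$$
Put $Z=g(s)/N$, with primes denoting derivatives in $s$, and set
$$
\xi=aZ',\qquad\Delta=\frac zZ-1,\qquad\Xi=\frac{Z'^{N-1}}Ne^{-NZ\Delta},\qquad\cH=\frac{\xi^N}{N'}-\xi^{N-1}+\Xi .
$$
For large $z$ we have $\Delta\ge0$. We must show that $\Delta\to0$.

\step{Step 1: The function $\xi$ is bounded away from $0$ and $\infty$.} A computation gives
$$
(Z'^{-N}\cH)'=\big(a^{N-1}-\tfrac1Nfe^{-Nz}\big)Z''/Z'^2\ge0 .
$$
Since $Z'^{-N}\cH\to0$, we get $\cH\le0$ and $\xi\le N'$.

Suppose that $\xi(z_j)\to0$ with $z_j\to\infty$. Fix $K>1$ and define $z_j'<z_j$ by $a(z_j')^{N-1}=Ka(z_j)^{N-1}$. For large $j$, $\xi\le\frac12$ on $[z_j',z_j]$. So $fe^{-Nz}$ decreases there at least like $e^{-Nz/2}$. For every $h>0$ it follows that
$$
a(z_j'+h)^{N-1}\le(K^{-1}+2e^{-Nh/2})\,a(z_j')^{N-1}.
$$
For large $K$ and $h$ this contradicts \eqref{M}.

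\step{Step 2: A monotone quantity.} Let a dot denote the derivative with respect to $\log Z$. Then
\begin{align*}
\dot\Delta&=\xi^{-1}-1-\Delta,\qquad(\xi^N)^{\textstyle\cdot}=N(\ell+o(1))\xi^N-NN'Z\Xi,\\
\dot\cH&=(N-1)(\ell+o(1))(\xi^N-\xi^{N-1}+\Xi).
\end{align*}
So $\Delta$ is bounded and Lipschitz. On unit intervals, $\xi$ has bounded variation and $\int Z\Xi\le C$. Since $Z'\le CZ^2$, the function $Z\Xi$ tends to $0$ uniformly on $\{\Delta\ge\eps\}$ for every $\eps>0$. Hence $\Xi$ and $Z\Xi\Delta$ tend to $0$ in $L^1$ on unit intervals. The function $\cL=\cH+(N-1)\ell\xi^N\Delta$ therefore satisfies
$$
\dot\cL=(N-1)\ell(N\ell-1)\xi^N\Delta
$$
up to errors that tend to $0$ in $L^1$ on unit intervals.

Take any limit of translates of $(\xi,\Delta,\cL)$ at infinity. It is defined on $\RR$ and satisfies the equations for $\Delta$ and $\cL$ exactly, with $\Xi=0$. Since $N\ell\ne1$, the bounded function $\cL$ is monotone and $\Delta\in L^1(\RR)$. Thus $\Delta\to0$ at $\pm\infty$. Further limits of translates at $\pm\infty$ have $\Delta=0$, hence $\xi=1$ and $\cL=-1/N$. So $\cL$ has the same limit at both ends, and $\Delta\equiv0$. This proves the theorem.\qed

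\section{A non-radial singularity at the Trudinger--Moser growth}

We finally answer $(Q3)$. Here $N=2$, and we return to the usual Lebesgue measure.

\begin{theorem}\label{ex}
Let $f\in C^\infty(\RR)$ be positive and increasing, with $f(t)=\exp(t^2-t(\log t)^{1/3})$ for large $t$. There are $R>0$, a positive solution $u\in C^\infty(B_R\setminus\{0\})$ of $-\Delta u=f(u)$, and points $x_k\to0$, such that $u(x)\to\infty$ as $x\to0$ and
$$
u(x_k)\ge c\big(\log(1/|x_k|)\big)^{2/3},\qquad u(-x_k)\le C\big(\log(1/|x_k|)\big)^{1/3}.
$$
\end{theorem}

This $f$ satisfies $(f_1)$--$(f_3)$ and $gg''/g'^2\to1/2$. So Theorems \ref{main} and \ref{rate} fail at the threshold, and \eqref{M} cannot be removed from Theorem \ref{crit}. The bound $|x|^2f(u)\to0$, known for radial solutions \cite{GGP}, fails as well.

The solution is an infinite chain of bubbles on a ray. Each bubble is held in place by the opposite attractions of its two neighbours. For Trudinger--Moser solutions with finitely many bubbles, see \cite{DMR}. We begin with two lemmas about a single bubble.

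For large $\gamma$, let $V=V_\gamma$ be the regular radial solution with $V(0)=\gamma$. Put
$$
\rho^2=8/f'(\gamma),\qquad\delta=\delta(\gamma)=e^{-30\gamma^{3/2}},\qquad W_\rho(r)=8\rho^2(\rho^2+r^2)^{-2}.
$$
Define $a(\gamma)=-\delta V'(\delta)$ and $c(\gamma)=V(\delta)-a(\gamma)\log(1/\delta)$. Both are continuous in $\gamma$.

\begin{lemma}\label{bub}
As $\gamma\to\infty$, we have $\gamma a(\gamma)\to2$ and $c(\gamma)=\frac12(\log\gamma)^{1/3}+o(1)$. Moreover
$$
\sup_{r\le\delta}r^2|f'(V)-W_\rho|\to0,\qquad r^2f'(V)\le\delta\quad\mbox{on }[\delta^2,\delta].
$$
\end{lemma}
\proof The functions $g'(\gamma)(V(\rho y)-\gamma)$ converge to $-2\log(1+|y|^2)$ in $C^1_{\rm loc}$. Let $b=-rV'$, which is increasing. Differentiation verifies the identity (cf.\ \cite{AP})
\begin{equation}\label{APid}
b-\tfrac14g'(V)b^2-\tfrac12r^2f(V)=\tfrac14\int_0^rg''(V)b^3\,\frac{dr}r .
\end{equation}
Since $0<g''\le3$ for large arguments, $b\le C/\gamma$ while $V\ge\gamma/2$. So $V=\gamma+O(\gamma^{-1}\log\gamma)$ on $[0,r_1]$, where $r_1=\gamma^4\rho$.

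On $[2\rho,r_1]$ we have $bg'(V)\ge3$. Hence $r^2f(V)\le C\gamma^{-1}\rho/r$ there. At $r_1$ this is $O(\gamma^{-5})$, and the right side of \eqref{APid} is $O(\gamma^{-3}\log\gamma)$. Thus
$$
b_1:=b(r_1)=\frac4{g'(\gamma)}\big(1+O(\gamma^{-2}\log\gamma)\big).
$$
Since $\log(1/r_1)=\frac12g(\gamma)+O(\log\gamma)$,
$$
\bar c:=V(r_1)-b_1\log(1/r_1)=\gamma-\frac{2g(\gamma)}{g'(\gamma)}+o(1)=\tfrac12(\log\gamma)^{1/3}+o(1).
$$

On $[r_1,\delta]$, concavity in $\log r$ gives $V\le L:=\bar c+b_1\log(1/r)$. The function $r^2f(L)$ is convex in $\log r$, and $L\le C\gamma^{1/2}$ on $[\delta^2,\delta]$. Comparing with the endpoints, $r^2f(V)\le C\gamma^{-5}$ on $[r_1,\delta]$. This interval has logarithmic length $O(\gamma^2)$. So $b=b_1+O(\gamma^{-3})$ and $V=L+O(\gamma^{-1})$ on it. All the assertions follow from these bounds and $f'(V)\le C\gamma f(V)$.\qed

Let $\Gamma(y)=-\frac1{2\pi}\log|y|$ and $\|\phi\|=\sup|y|^{-3/2}|\phi(y)|$. Let $X$ be the space of measurable functions on $\RR^2$ for which this norm is finite. Define
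$$
\Gamma_1h(y)=\int\big(\Gamma(y-y')-\Gamma(-y')-\nabla\Gamma(-y')\cdot y\big)h(y')\,dy' .
$$
By homogeneity, $\|\Gamma_1h\|\le C\sup|y|^{1/2}|h|$.

\begin{lemma}\label{cell}
Let $\gamma$ be large, and let $H\in X$ be supported in $\overline B_\delta$ with $\|H\|\le\delta^{-1/2}$. There are $\phi\in X$ and $\sigma=\sigma[\gamma,H]$ such that
$$
\phi=H+\Gamma_1\sigma,\qquad\sigma=1_{B_\delta}\big(f(V+\phi)-f(V)\big),\qquad\|\sigma\|_{L^3}\le C\delta^{1/3}\|H\| .
$$
After rescaling $B_\delta$ to the unit disc, $\sigma\in L^3$ depends continuously on $(\gamma,H)$. It is even in $y_2$ if $H$ is.
\end{lemma}
\proof The operator $\phi\mapsto\Gamma_1(W_1\phi)$ is compact on $X$. Indeed, it is a norm limit of the operators obtained by restricting $W_1$ to annuli. The images of bounded sets under these are bounded in $C^1_{\rm loc}$, and are uniformly $O(|y|^2)$ at $0$ and $O(|y|)$ at $\infty$.

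A fixed point of this operator solves $\Delta\phi+W_1\phi=0$ in $\RR^2$. Its $n$-th Fourier mode is a multiple of $r^n\big(n+\frac{1-r^2}{1+r^2}\big)$. The bound $|\phi|\le Cr^{3/2}$ excludes $n=0,1$ at the origin and $n\ge2$ at infinity. So $I-\Gamma_1W_1$ is invertible. By scaling and Lemma \ref{bub}, $I-\Gamma_11_{B_\delta}f'(V)$ has a uniformly bounded inverse.

If $\|\phi\|\le C\delta^{-1/2}$, then $|f'(V+\phi)-f'(V)|\le C\gamma\delta f'(V)$ in $B_\delta$. The contraction principle gives $\phi$ with $\|\phi\|\le C\|H\|$, together with the continuity and the symmetry.

Finally, $|\sigma|\le C\|H\|r^{-1/2}\,r^2f'(V)$. The factor $r^2f'(V)$ is bounded on $[0,\delta^2]$ and is at most $\delta$ on $[\delta^2,\delta]$. This gives the $L^3$ estimate.\qed

\noindent{\em Proof of Theorem \ref{ex}.} Fix $\gamma_1$ large and put $R=e^{-\gamma_1}$. Below, $o(1)$ refers to $\gamma_1\to\infty$, uniformly in $k$ and in all the unknowns.

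\step{Step 1: The ansatz.} The unknowns are numbers $\lambda_k\in[\frac1{27},1]$ and $\theta_k\in[\frac12,2]$ for $k\ge1$, and a function $\sigma$ in the unit ball of $L^3(B_R)$ that is even in the second variable. With the product and weak topologies they form a compact, convex, metrizable set $\mathcal K$.

Put $\gamma_{k+1}=\exp(\lambda_k\gamma_k^{3/2})$, $a_k=a(\gamma_k)$, $c_k=c(\gamma_k)$ and $\delta_k=\delta(\gamma_k)$. Set
$$
E_0=1,\qquad d_k=\theta_ka_{k+1}/E_{k-1},\qquad E_k=a_k/d_k,\qquad x_k=(d_k,0).
$$
By induction,
$$
\log(1/d_k)=(\lambda_k+o(1))\gamma_k^{3/2},\qquad d_{k+1}=o(d_k),\qquad E_{k-1}=o(E_k).
$$
The discs $D_k=B_{\delta_k}(x_k)$ are disjoint and lie in $B_R\setminus\{0\}$.

Let $P_k=V_{\gamma_k}(|x-x_k|)-c_k$ in $D_k$, and $P_k=a_k\log(1/|x-x_k|)$ outside $D_k$. This function is $C^1$, and $-\Delta P_k=1_{D_k}f(V_{\gamma_k})$. With $e_1=(1,0)$, define
$$
u=C_1+x\cdot e_1+\sum_kP_k+\Gamma*\sigma .
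$$
We have $\|\Gamma*\sigma\|_{C^1(B_R)}=o(1)$, and the $C^{1/3}$ seminorm of $\nabla\Gamma*\sigma$ is bounded.

In $D_k$, write $u=V_{\gamma_k}+\phi_k$ and $\phi_k=h_k+\Gamma*(1_{D_k}\sigma)$. Then $h_k$ is harmonic in $D_k$. Put $A_k=\phi_k(x_k)$ and $G_k=\partial_1\phi_k(x_k)$. By symmetry, $\partial_2\phi_k(x_k)=0$. We fix the constant $C_1$ by the condition $A_1=0$, which gives $C_1=c_1+o(1)$.

\step{Step 2: The matching conditions.} By Lemma \ref{bub},
\begin{align*}
A_{k+1}-A_k&=c_k-c_{k+1}+a_k\log(1/d_k)+o(1)=\gamma_k^{1/2}\big(2\lambda_k-\tfrac12\lambda_k^{1/3}+o(1)\big),\\
G_k&=1+\sum_{j\ne k}\frac{a_j}{d_j-d_k}+o(1)=E_{k-1}\big(1-\theta_k^{-1}+o(1)\big).
\end{align*}
Thus $A_{k+1}-A_k$ is negative when $\lambda_k=\frac1{27}$ and positive when $\lambda_k=1$. Likewise, $G_k$ is negative when $\theta_k=\frac12$ and positive when $\theta_k=2$.

\step{Step 3: The new density.} Let $H_k$ be $h_k$ minus its first-order Taylor polynomial at $x_k$, restricted to $D_k$. Then $|H_k|\le Cd_k^{-2}\delta_k^{4/3}$. Since $H_k$ is harmonic and vanishes to second order at $x_k$, we get $\|H_k\|\le Cd_k^{-2}\delta_k^{-1/6}\le\delta_k^{-1/2}$, in coordinates centered at $x_k$. Define
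$$
\hat\sigma=\sigma[\gamma_k,H_k]\ \mbox{ in }D_k,\qquad\hat\sigma=f(u)\ \mbox{ in }B_R\setminus\textstyle\bigcup_kD_k .
$$
By Lemma \ref{cell}, $\|\hat\sigma\|_{L^3(D_k)}\le Cd_k^{-2}\delta_k^{1/6}\le e^{-\gamma_k}$.

Now let $x\notin\bigcup_kD_k$, and put $z=\log(1/|x|)\ge\gamma_1$. Then $P_k(x)\le a_k\log(1/\delta_k)\le C\gamma_k^{1/2}$. We also have $P_k(x)\le Cz/\gamma_k$. This is clear if $|x-x_k|\ge|x|/2$, and otherwise it follows from $z\ge c\gamma_k^{3/2}$. We use the first bound when $\gamma_k\le z^{2/3}$ and the second when $\gamma_k>z^{2/3}$. Summing,
\begin{equation}\label{out}
u(x)\le C\big(\log(1/|x|)\big)^{1/3}\quad\mbox{outside }\textstyle\bigcup_kD_k .
\end{equation}
So $f(u)\le|x|^{-1/2}$ there, and $\|\hat\sigma\|_{L^3(B_R)}\le1$.

\step{Step 4: The fixed point.} Consider the map
$$
(\lambda_k,\theta_k,\sigma)\longmapsto\big(\Pi(\lambda_k-A_{k+1}+A_k),\ \Pi(\theta_k-G_k),\ \hat\sigma\big),
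$$
where $\Pi$ is the projection onto the relevant interval. It sends $\mathcal K$ into itself.

The map is continuous. Each $\gamma_k$ and $x_k$ depends continuously on finitely many parameters. The series converge uniformly in the unknowns, locally away from $0$, together with their derivatives. Convolution with $\Gamma$ turns weak convergence in $L^3$ into convergence in $C^1$. So along a convergent sequence in $\mathcal K$, each $A_k$ and $G_k$ converges. The functions $\hat\sigma$ converge in measure and are bounded in $L^3$, so they converge weakly.

The Schauder--Tychonoff theorem gives a fixed point. By the signs in Step 2, it satisfies $A_k=G_k=0$ for all $k$. Therefore $\phi_k=H_k+\Gamma_1(1_{D_k}\sigma)$ in $D_k$, so $\phi_k$ is the function of Lemma \ref{cell}. It follows that $-\Delta u=f(u)$ in $B_R\setminus\{0\}$, and $u$ is smooth there.

All the $P_k$ are nonnegative in $B_R$ and continuous at $0$, and $\sum_kP_k(0)=\infty$. Hence $u>0$, and $u(x)\to\infty$ as $x\to0$. Finally, $u(x_k)=\gamma_k\ge c(\log(1/d_k))^{2/3}$, while \eqref{out} applies at $-x_k$.\qed

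\end{document}
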